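# Gaussian Perturbations at the Tunneling Saddle from Trans-Planckian Dispersion Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Lorentzian quantum cosmology, the saddle point describing the creation of a closed universe gives tensor perturbations an inverse Gaussian weight. Matsui, Mukohyama and Naruko found that two trans-Planckian dispersion relations leave this problem intact. Keeping their background, boundary conditions and regularity condition, we determine the ultraviolet exponent at which their conclusion fails. For positive, suitably analytic relations with $\omega^2\sim k^{2z}$ and $z\le3$, we prove that every mode is inverse Gaussian. For every integer $z\ge4$, we construct polynomial relations for which every mode is Gaussian once the universe is large enough. An explicit example is $\omega^2=k^2+k^8/M^6$, with Hubble rate $H\ge4M$ and final radius larger than $2/H$. The reversal is caused by a Stokes phenomenon at the initial singularity.

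## 1 Introduction

A quantum theory of the origin of the universe should explain why spacetime is nearly homogeneous and isotropic. In the no-boundary and tunneling proposals [1,2], this requires the wave function to suppress perturbations. Feldbrugge, Lehners and Turok formulated the problem as a Lorentzian path integral and showed that a positive lapse selects the tunneling saddle point [3]. At this saddle the perturbations have an inverse Gaussian weight [4,5].

Several remedies change the initial data. These include a boundary term for the perturbations [6], a Robin condition for the background [7], and a regulated initial size combined with an initial wave function [8]. With matter, a saddle in the lower half of the lapse plane can contribute to transitions between universes of finite size. Its perturbations are Gaussian, whereas the saddles in the upper half-plane remain inverse Gaussian [9].

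Matsui, Mukohyama and Naruko [10] kept the initial data and modified the dispersion relation. They studied the Unruh relation [11] and the generalized Corley-Jacobson relation [12],

$$
\omega^2=F(k^2)=k^2\Big[1+\sum_{m=1}^{p}b_m\Big(\frac{k^2}{M^2}\Big)^m\Big],\qquad b_p>0,\qquad z=p+1 . \tag{1.1}
$$

For the Unruh relation and for a single correction with $p=2$, they found the inverse Gaussian weight analytically for ultraviolet modes and numerically for infrared modes. They also reported similar numerical behavior for $p\ne2$. Matsui later obtained Gaussian perturbations at the real saddles of flat and open universes, but the closed universe remained a problem [13].

In this paper we work in the setting of Ref. [10] and treat all mode numbers without approximating the mode equation. Let $q_1>H^{-2}$ be the final squared scale factor. We prove the following statements about the tunneling saddle.

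1. Every mode is inverse Gaussian for any positive $F$ with exponent $z\le3$ that satisfies the analyticity condition of Section 3. This covers (1.1) with $p\le2$ and the Unruh relation with parameter $b\le2$.
2. Let $p=3$, $b_1=0$, $b_2\ge0$ and $\max(b_2^{1/4},b_3^{1/6})H\ge4M$. Then every mode is Gaussian if $q_1H^2>4$, and every mode is inverse Gaussian if $q_1H^2<4$.
3. For every $p\ge3$, there are relations (1.1) with non-negative coefficients for which every mode is Gaussian at all sufficiently large $q_1$. Together with the first statement, this makes $p=3$ the exact threshold.
4. For fixed coefficients and large $H/M$, all modes have the same sign. They are Gaussian precisely when $p=3$ and $q_1H^2>4$. For a single correction term and small $H/M$, any given mode is inverse Gaussian, whatever $p$ is.

The mechanism is that regularity at zero size selects different solutions in different complex directions. Such Stokes sectors are familiar from the theory of ordinary differential equations [14] and from PT-symmetric quantum mechanics [15]. Our estimates use integral identities along complex paths, a method that goes back to Hille [16].

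Section 2 fixes the setting. Section 3 analyzes the regularity condition and proves the first statement. Section 4 treats the Corley-Jacobson relation and proves the other three. Section 5 summarizes the results and their scope.

## 2 Tunneling saddle point and tensor perturbation

We set $8\pi G=1$ and $\Lambda=3H^2$. The background is $ds^2=-N^2d\tau^2/q+q\,d\Omega_3^2$, with constant lapse $N$ and $0\le\tau\le1$. The solution with $q(0)=0$ and $q(1)=q_1$, and the tunneling saddle, are [3]

$$
q=H^2N^2\tau(\tau-1)+q_1\tau,\qquad N_{\rm T}=\frac{s+i}{H^2},\qquad s=\sqrt{q_1H^2-1}>0 . \tag{2.1}
$$

A tensor mode has the action

$$
S^{(2)}=\frac{\pi^2}{4}\int_0^1d\tau\Big[\frac{q^2}{N}\dot h^2-Nq\,F\Big(\frac{\alpha}{q}\Big)h^2\Big]. \tag{2.2}
$$

Here $\alpha=n^2+3$ in Ref. [10] and $\alpha=n^2-1$ in Ref. [13], with $n\ge3$. We only need $\alpha\ge8$, so both choices are covered.

On shell, $S^{(2)}=\frac{\pi^2}{4}[q^2h\dot h/N]_0^1$. The prescription of Ref. [10] is to solve the mode equation at $N=N_{\rm T}$ for real $\tau$, keep the solution whose boundary term at $\tau=0$ is finite, and normalize it by $h(1)=h_1$. We write

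$$
\big|e^{iS^{(2)}/\hbar}\big|=e^{-\mathcal K h_1^2/\hbar}.
$$

A mode is Gaussian if $\mathcal K>0$ and inverse Gaussian if $\mathcal K<0$.

Introduce

$$
x=(s+i)\tau-i,\qquad y=H^2q=1+x^2,\qquad W=H^{-2}F(\alpha H^2/y).
$$

The interval in $\tau$ becomes the straight segment from $x=-i$ to $x=s$, and the mode equation is

$$
(y^2h_x)_x+yWh=0 . \tag{2.3}
$$

Its coefficients are real for real $x$. The flux $J=\operatorname{Im}(y^2\bar h\,h_x)$ is therefore constant along the real axis. As we show below, the boundary term of the selected solution vanishes at $\tau=0$, so

$$
\mathcal K=\frac{\pi^2}{4H^2}\,\frac{J}{|h(s)|^2}. \tag{2.4}
$$

If $J\neq0$, then $h(s)\ne0$ and the normalization is possible. The problem is thus to find the sign of $J$.

Near $\tau=0$ we have $y\simeq2(1-is)\tau$. The singularity is approached along $\arg y=-\theta$, where

$$
\theta=\arctan s\in(0,\pi/2),\qquad q_1H^2=\sec^2\theta . \tag{2.5}
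$$

This angle increases with the final size of the universe.

## 3 Regularity and the inverse Gaussian wave function

In this section we assume that $F$ is positive for $k^2>0$ and holomorphic in an open sector containing $0\le\arg k^2\le\theta$. In that sector we require

$$
F=c\,k^{2z}\big(1+O(|k|^{-\rho})\big)\qquad(k\to\infty) \tag{3.1}
$$

for some real $z$ and some $c,\rho>0$.

### 3.1 Stokes sectors

Set $u=-\ln y$ and $\psi=y^{1/2}(1-y)^{1/4}h$. Near $y=0$, Eq. (2.3) becomes

$$
\psi_{uu}=V\psi,\qquad V=\frac14\Big(1+\frac{yW}{1-y}\Big)+O(y). \tag{3.2}
$$

We use the Liouville-Green theorem [17, Ch. 6] in the following form. Let $V$ be holomorphic in a horizontal half-strip, with $V=V_0e^{\gamma u}(1+O(e^{-\rho'\operatorname{Re}u}))$, where $\gamma\ge0$, $\rho'>0$ and $V_0\neq0$. Suppose that $V_0e^{\gamma u}$ is nowhere negative in the half-strip, and choose $\operatorname{Re}V^{1/2}>0$. Then there are solutions with

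$$
\psi_\pm\sim V^{-1/4}\exp\Big(\pm\int^uV^{1/2}du\Big),\qquad \frac{\partial_u\psi_\pm}{\psi_\pm}\sim\pm V^{1/2} \tag{3.3}
$$

as $\operatorname{Re}u\to\infty$, uniformly on closed substrips.

The theorem applies because $\operatorname{Re}\int V^{1/2}du$ increases along horizontal lines, and Cauchy's estimates make the error term $V^{-1/4}(V^{-1/4})_{uu}$ integrable along them. The solution $\psi_-$ is a uniformly convergent Volterra series along these lines. It is therefore one holomorphic function on the whole half-strip.

The boundary term $y^2hh_x$ is asymptotically proportional to $\psi(\psi_u+\psi/2)$. By (3.3), it tends to zero for multiples of $\psi_-$ and diverges for every other solution. The same multiples are the only solutions for which both terms of the action are absolutely integrable. We call them *regular*.

Write $\vartheta=-\arg y=\operatorname{Im}u$. For $z\le1$, $V$ tends to a positive constant, and one solution $h^{(0)}$ is regular in all directions under consideration. For $z>1$, we have $\gamma=z-1$ and $V_0>0$. There is then one regular solution $h^{(j)}$, up to normalization, for each sector

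$$
(2j-1)\pi<(z-1)\vartheta<(2j+1)\pi . \tag{3.4}
$$

The prescription of Section 2 selects the sector containing $\vartheta=\theta$. Throughout the paper we exclude the finitely many values of $q_1$ for which $\theta$ lies on a sector boundary.

### 3.2 The first sector

Suppose that

$$
(z-1)\theta<\pi , \tag{3.5}
$$

so that $h^{(0)}$ is selected. On the triangle with vertices $-i$, $0$ and $s$, we have $\operatorname{Im}y\le0$, $\arg(x+i)\ge\pi/2-\theta$ and $\arg(x-i)\ge-\pi/2$. Hence $-\theta\le\arg y\le0$ there, and (2.3) has holomorphic coefficients apart from the vertex $-i$. We may therefore replace the straight segment by the path $-i\to0\to s$, on which $h^{(0)}$ is still regular.

On the first leg put $x=-i\xi$. The equation becomes $(y^2h_\xi)_\xi=yWh$, with $y$ and $W$ positive. Multiplying by $\bar h$, integrating, and using $h_x=ih_\xi$ at $x=0$, we obtain

$$
J=-\int_0^1\big(y^2|h_\xi|^2+yW|h|^2\big)\,d\xi<0 . \tag{3.6}
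$$

Thus **every mode is inverse Gaussian whenever (3.5) holds**. For $z\le3$ it holds for all $q_1>H^{-2}$. The positivity step adapts the Euclidean continuation argument for general relativity [4,5]. Condition (3.5) is what justifies the change of path for a modified dispersion relation.

This applies to every positive relation (1.1) with $p\le2$, including those with $b_1<0$. For the Unruh relation

$$
F=M^2\tanh^{2/b}\big[(k^2/M^2)^{b/2}\big],\qquad b>0,
$$

the hyperbolic tangent and its argument have positive real parts when $|\arg k^2|<\pi/b$. There $F$ is holomorphic, and it tends exponentially to $M^2$ in closed subsectors, so $z=0$. Every mode is inverse Gaussian if $b\theta<\pi$, and hence for all $q_1>H^{-2}$ if $b\le2$.

## 4 Generalized Corley-Jacobson dispersion relation

For $p\ge3$, condition (3.5) fails once the universe is large enough. We then need the flux of $h^{(j)}$ with $j\ge1$. We compute it on a complex path that runs from the singularity directly to future infinity.

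### 4.1 Mode equation on complex rays

For polynomial $F$, the only finite singular points of (2.3) are $x=\pm i$. Each solution is single-valued in the fourth quadrant of the $x$-plane, which $y=1+x^2$ maps onto the lower half-plane. Every ray $\arg y=-\vartheta$ with $0<\vartheta<\pi$ joins $x=-i$ to $x=\infty$ within this quadrant.

Choose a reference wavenumber $\kappa>0$ and define

$$
\mu=\frac{\kappa^2}{H^2},\qquad \epsilon=\frac{\mu}{\alpha}\le\frac\mu8,\qquad \zeta=\frac{k}{\kappa}=(\epsilon y)^{-1/2},\qquad\sigma=(1-\epsilon\zeta^2)^{1/2}.
$$

Then $x=\sigma/(\sqrt\epsilon\,\zeta)$ and $y^2h_x=-\epsilon^{-3/2}\sigma\zeta^{-2}h_\zeta$. The mode equation becomes

$$
\sigma\big(\sigma\zeta^{-2}h_\zeta\big)_\zeta+\zeta^{-4}Wh=0,\qquad W=\sum_{m=1}^{z}c_m\zeta^{2m},\qquad c_m=\frac{b_{m-1}\kappa^{2m}}{M^{2m-2}H^2}, \tag{4.1}
$$

with $b_0=1$ and $c_1=\mu$. The mode number enters only through $\epsilon$. We include $\epsilon=0$, which represents $n\to\infty$.

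Future infinity is $\zeta=0$. The exponents there are $0$ and $3$, and no logarithm occurs because the equation is even in $\zeta$. Thus

$$
h=A\Big(1+\frac\mu2\zeta^2+O(\zeta^4)\Big)+B\big(\zeta^3+O(\zeta^5)\big). \tag{4.2}
$$

Both series have real coefficients and depend continuously on $\epsilon$ and the $c_m$. Evaluating the flux as $\zeta\to0^+$ gives

$$
J=\epsilon^{-3/2}I,\qquad I=-3\operatorname{Im}(\bar AB),\qquad \mathcal K_\infty\equiv\lim_{q_1\to\infty}\mathcal K=\frac{\pi^2\alpha^{3/2}H}{4\kappa^3}\,\frac{I}{|A|^2}. \tag{4.3}
$$

In particular, the sign of $I$ is the sign of $\mathcal K$ at every $q_1$ for which the given solution is selected.

On the ray $\zeta=re^{i\beta}$, with $\beta=\vartheta/2$, we have

$$
(\sigma r^{-2}h_r)_r=Gh,\qquad G=-\frac{W}{\sigma r^4},\qquad \sigma=|\sigma|e^{-i\delta},\qquad 0\le\delta<\frac{\pi-\vartheta}{2}. \tag{4.4}
$$

A term $c_m\zeta^{2m}$ with $c_m>0$ contributes to $G$ with phase $m\vartheta-\pi+\delta$, modulo $2\pi$. By Section 3.1, on a ray inside a sector the regular solutions are exactly those with finite energy

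$$
E=\int_R^\infty\big(|\sigma|r^{-2}|h_r|^2+|G||h|^2\big)\,dr,\qquad R>0 .
$$

For $\epsilon=0$, the same analysis applies with $u=\ln\zeta^2$, $\psi=\zeta^{-3/2}h$ and $V=9/16-W/4$. In this case we define $h^{(j)}$ as the regular solution in $2j\pi<z\vartheta<2(j+1)\pi$. When $2j+2\le z$, any ray with

$$
\frac{2j\pi}{z}<\vartheta<\frac{(2j+1)\pi}{z-1} \tag{4.5}
$$

lies in sector $j$ both for $\epsilon>0$ and for $\epsilon=0$.

We also need the following **compactness property**. Consider a sequence of equations (4.4) on a fixed ray, with bounded degree and convergent parameters $(\epsilon,c_m)$. Suppose that, for all of them and for $r\ge R$, both $\sigma$ and $G$ lie in one closed convex cone of opening less than $\pi$. Normalize their regular solutions by $|h(R)|^2+|h_r(R)|^2=1$. Then a subsequence converges, together with $A$ and $B$, to a nonzero finite-energy solution of the limiting equation.

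To prove this, integrate by parts:

$$
\int_R^\infty\big(\sigma r^{-2}|h_r|^2+G|h|^2\big)\,dr=-\sigma r^{-2}\bar h\,h_r\Big|_{r=R}.
$$

The right-hand side is uniformly bounded. Projecting onto the bisector of the cone therefore bounds $E$ uniformly. Along a subsequence the data at $R$ converge, so the solutions and their derivatives converge on compact subsets of $(0,\infty)$. Fatou's lemma shows that the limit has finite energy. Equation (4.2), evaluated at a small fixed $r$, gives the convergence of $A$ and $B$.

### 4.2 Gaussian wave function for $p=3$

Consider

$$
F=k^2+b_2\frac{k^6}{M^4}+b_3\frac{k^8}{M^6},\qquad b_2\ge0,\quad b_3>0,\quad \max\big(b_2^{1/4},b_3^{1/6}\big)H\ge4M . \tag{4.6}
$$

If $b_2^{1/4}H\ge4M$, choose $\kappa$ so that $c_3=1$, which gives $\mu\le4^{-4/3}$. Otherwise choose it so that $c_4=1$, which gives $\mu\le4^{-3/2}$. In both cases

$$
W=\mu\zeta^2+c_3\zeta^6+c_4\zeta^8,\qquad \max(c_3,c_4)\ge1,\qquad\mu\le0.16,\qquad 0\le\epsilon\le0.02 . \tag{4.7}
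$$

For $q_1H^2>4$ we have $\pi/3<\theta<\pi/2$, so the selected solution is $h^{(1)}$. By (4.5), this solution is also regular on the ray $\vartheta=3\pi/4$. We work on that ray, where $\beta=3\pi/8$ and $0\le\delta<\pi/8$.

**An identity for the flux.** Define

$$
\Phi=\bar h\Big(-\frac{\sigma}{\zeta^2}h_\zeta+\frac{\mu\sigma}{\zeta}h\Big).
$$

This function vanishes as $r\to\infty$. By (4.2), the poles cancel at $r=0$ and $\Phi(0)=-3\bar AB$. Using (4.1) and $(\sigma/\zeta)_\zeta=-1/(\sigma\zeta^2)$, we find

$$
\Phi_r=-\frac{\sigma e^{-3i\beta}}{r^2}|h_r|^2+\frac{c_3e^{3i\beta}r^2+c_4e^{5i\beta}r^4}{\sigma}|h|^2+\frac{\mu\sigma e^{-i\beta}}{r}\,(|h|^2)_r .
$$

Integrating and taking the imaginary part gives

$$
I=\int_0^\infty\Big[P|h_r|^2+Q|h|^2+w\,(|h|^2)_r\Big]dr, \tag{4.8}
$$

where

$$
P=\frac{|\sigma|}{r^2}\sin\Big(\frac\pi8+\delta\Big),\qquad w=\frac{\mu|\sigma|}{r}\sin\Big(\frac{3\pi}8+\delta\Big),
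$$

$$
Q=\frac{c_3r^2\sin(\frac\pi8+\delta)+c_4r^4\sin(\frac\pi8-\delta)}{|\sigma|}.
$$

The integral converges at $r=0$ because $h_r=O(r)$. Both $P$ and $Q$ are positive, in contrast with the sign in (3.6). Only the term containing $w$ remains to be controlled.

For any bounded Lipschitz function $v(r)\ge0$ we have $\int_0^\infty(v|h|^2)_r\,dr=-v(0)|A|^2$. Hence

$$
I=v(0)|A|^2+\int_0^\infty\Big[P|h_r|^2+(Q+v')|h|^2+(w+v)(|h|^2)_r\Big]dr . \tag{4.9}
$$

Since $|(|h|^2)_r|\le2|h||h_r|$, the integrand is positive wherever

$$
(w+v)^2<P\,(Q+v'). \tag{4.10}
$$

**Choice of $v$.** Put $t=r/|\sigma|$ and take

$$
v=0.04+0.15\min(t,1).
$$

On our ray $\sigma^2=1+\epsilon r^2e^{-i\pi/4}$. It follows that

$$
|\sigma|^4=1+\sqrt2\,\epsilon r^2+\epsilon^2r^4,\qquad \frac{dt}{dr}=\frac{1+\epsilon r^2/\sqrt2}{|\sigma|^5},\qquad |\sigma|^2\sin\Big(\frac\pi4-2\delta\Big)=\frac1{\sqrt2}.
$$

The second relation shows that $v'\ge0$. The third implies $\sin(\pi/8-\delta)\ge1/(2\sqrt2\,|\sigma|^2)$. Therefore

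$$
t^2PQ\ge c_3t^2\sin^2\frac\pi8+c_4t^4\,\frac{\sin(\pi/8)}{2\sqrt2}\ge0.135\min(t^2,t^4),\qquad t^2(w+v)^2\le(\mu+tv)^2 . \tag{4.11}
$$

For $t>1$ we have $\mu+tv\le0.35\,t$. Since $0.35^2<0.135$, inequality (4.10) holds.

For $t<1$ we have $r<|\sigma|$. Then $|\sigma|^2\le1+\epsilon r^2\le1+\epsilon|\sigma|^2$, so $|\sigma|^{-2}\ge0.98$ and

$$
t^2Pv'\ge0.15\,\sin\frac\pi8\;|\sigma|^{-6}>0.053 .
$$

On the other hand, $\mu+tv\le0.2+0.15t^2$, and

$$
(0.2+0.15t^2)^2-0.135t^4=0.04+0.06t^2-0.1125t^4\le0.048 .
$$

Together with (4.11), this proves (4.10) for $t<1$ as well.

Equation (4.9) now gives

$$
I>\frac{|A|^2}{25}\qquad\text{for all }0\le\epsilon\le0.02 . \tag{4.12}
$$

In particular $I>0$, which also forces $A\neq0$. Thus **for the dispersion relation (4.6), every tensor mode is Gaussian at the tunneling saddle whenever $q_1H^2>4$.** For $1<q_1H^2<4$, Section 3.2 gives the opposite sign. At late times,

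$$
\mathcal K_\infty>\frac{\pi^2H}{100\,\kappa^3}\,\alpha^{3/2}, \tag{4.13}
$$

so the variance $\hbar/(4\mathcal K_\infty)$ lies below a scale-invariant spectrum.

The coefficient $b_3$ may be arbitrarily small when $b_2^{1/4}H\ge4M$. The inverse Gaussian result for $p=2$ is then reversed by any positive $k^8$ term.

We can identify the weight when the $k^6$ term dominates. Let $c_3=1$ and $\mu,c_4\to0$. The phases of $\sigma$ and $G$ stay in $[-3\pi/4,\pi/8]$, so the compactness property applies. The limiting equation is $(\zeta^{-2}h_\zeta)_\zeta+\zeta^2h=0$, and its decaying solution on our ray is $e^{-i\zeta^3/3}$. Hence $I/|A|^2\to1$ uniformly in $n$, and

$$
\mathcal K_\infty\sim+\frac{\pi^2b_2^{1/2}}{4M^2}\,\alpha^{3/2}. \tag{4.14}
$$

This is the scale-invariant vacuum weight of a $z=3$ theory [18]. It coincides with the Gaussian branch that Ref. [10] obtained at the no-boundary saddle.

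### 4.3 Higher degree

Say that a polynomial $W$ of degree $z$ in $\zeta^2$ is *of type* $(z,j)$ if its coefficients are non-negative and $h^{(j)}$ has $I>0$ for all $\epsilon\in[0,\mu/8]$. Section 4.2 provides polynomials of type $(4,1)$.

Let $W$ be of type $(z,j)$, with $z\ge4j\ge4$. We show that $W+\lambda\zeta^{2z'}$ is of type $(z',j')$ for all sufficiently small $\lambda>0$ in each of two cases:

- (a) $(z,j)=(4,1)$ and $z'=4j'$, with $j'\ge2$;
- (b) $(z',j')=(z+1,j)$.

Take the ray $\vartheta=2j\pi/z+\eta$ with $\eta>0$ small. In both cases it satisfies (4.5) for $(z,j)$ and for $(z',j')$.

The leading term of $W$ contributes to $G$ with phase $-\pi+z\eta+\delta$. For $r\ge R$, with $R$ large and independent of $\epsilon$ and $\lambda$, the lower terms change this phase by at most $z\eta/2$. The added term has phase $-\pi+z'\eta+\delta$ in case (a), and $-\pi+z\eta+\vartheta+\delta$ in case (b). Because $\delta<(\pi-\vartheta)/2$, all these phases, and that of $\sigma$, lie in $[-\pi+z\eta/2,\,0]$ for small $\eta$. The cone condition therefore holds.

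Suppose there were $\lambda_i\to0^+$ and $\epsilon_i\in[0,\mu/8]$ for which $I\le0$. Passing to a subsequence, $\epsilon_i\to\epsilon_*$. Compactness would give a nonzero multiple of the solution $h^{(j)}$ for $W$ at $\epsilon_*$, with $I\le0$. This contradicts the type of $W$.

Starting from type $(4,1)$, we use (a) if $z\ge8$ and then (b) at most three times. This produces a polynomial of type $(z,j)$ with $j=\lfloor z/4\rfloor$ for every integer $z\ge4$. For this $j$, the sector (3.4) contains all angles $(2j-1)\pi/p<\theta<\pi/2$, and this interval is not empty.

Thus **for every $p\ge3$ there is a relation (1.1) with non-negative coefficients for which all modes are Gaussian whenever $q_1H^2>\sec^2[(2j-1)\pi/p]$**, where $j=\lfloor(p+1)/4\rfloor$.

### 4.4 Large and small $H/M$

The construction above uses small leading coefficients at fixed $H/M$. We now fix the coefficients $b_m$ and vary $H/M$. Let $j$ label the sector containing $\theta$. Since $\theta<\pi/2$, we have $4j\le z$.

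**Large $H/M$.** Choose $\kappa$ so that $c_z=1$. As $H/M\to\infty$, all the other $c_m$ tend to zero, and $\epsilon\to0$ uniformly in $n$. The ray $\vartheta=(2j+1)\pi/z$ satisfies (4.5). On it $W=-r^{2z}(1+o(1))$ uniformly for $r\ge1$. The phases of $\sigma$ and $G$ are $-\delta$ and $\delta+o(1)$, so the cone condition holds.

The limiting equation is $(r^{-2}h_r)_r=r^{2z-4}h$. Its finite-energy solution is

$$
r^{3/2}K_\nu(r^z/z)\propto1-g_zr^3+\cdots,\qquad \nu=\frac3{2z},\qquad g_z=(2z)^{-3/z}\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}>0,
$$

where $K_\nu$ is the modified Bessel function. Substituting $r^3=e^{-3i\beta}\zeta^3$ and using compactness, we obtain

$$
\frac{I}{|A|^2}\longrightarrow-3g_z\sin\frac{3\pi(2j+1)}{2z}\qquad\text{uniformly in }n . \tag{4.15}
$$

As a check, $(z,j)=(3,0)$ gives $-1$. By (4.3), this reproduces the inverse Gaussian coefficient of Ref. [10] for $p=2$.

The angle in (4.15) lies between $0$ and $2\pi$ and is never equal to $\pi$. The limit is therefore positive exactly when $6j+3>2z$. With $z\ge2$ and $4j\le z$, the only solution is $(z,j)=(4,1)$.

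Thus **for fixed coefficients and sufficiently large $H/M$, all modes are Gaussian if $p=3$ and $q_1H^2>4$, and all modes are inverse Gaussian otherwise.** This statement places no sign restriction on $b_1,\dots,b_{p-1}$.

**Small $H/M$.** Take $F=k^2+b_pk^{2p+2}/M^{2p}$, fix $\alpha$, and choose $\kappa=H$. Then $c_z\to0$ as $H/M\to0$. The case $j=0$ is covered by Section 3.2.

For $j\ge1$, use the central ray $\vartheta=2j\pi/p<\pi$ of sector $j$. On it $W=\zeta^2(1+c_zr^{2p})$, so the phases of $\sigma$ and $G$ lie in $[\vartheta-\pi,0]$. By compactness, every sequence with $H/M\to0$ has a subsequence along which $h^{(j)}$ converges to a regular solution of general relativity. That solution has $J<0$ by (3.6).

Each fixed mode is therefore inverse Gaussian for sufficiently small $H/M$. This proves, for every $p$, the infrared behavior seen numerically in Ref. [10], whose plots for the Corley-Jacobson relation have $H/M\le10^{-2}$.

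## 5 Conclusion

We have determined the degree at which a polynomial dispersion relation can remove the inverse Gaussian weight at the tunneling saddle of a closed universe. For $p\le2$ this is impossible for any mode. For every $p\ge3$ it is possible for all modes at once, with vanishing initial size and no additional boundary term. The explicit relation (4.6) achieves it for $q_1H^2>4$, with the uniform bound (4.13). For a single correction term, the effect disappears for the low modes when $H\ll M$.

These results show that a saddle in the upper half of the lapse plane need not have inverse Gaussian perturbations. The no-boundary saddle is $\bar N_{\rm T}$, and complex conjugation reverses the sign of $\mathcal K$. In the Gaussian regime found here, the two saddles therefore exchange their usual roles.

Our statements have the same scope as the saddle-point calculation of Ref. [10]. The background is that of general relativity and back-reaction is neglected. Regularity is imposed along real $\tau$ at constant complex lapse, and for $z>3$ this choice matters: imposing it along the Euclidean direction instead would always select $h^{(0)}$ and give (3.6). We have not evaluated the full lapse integral, which may also receive contributions from the curves in the $N$-plane across which the regular solution changes. Those contributions and the back-reaction of the Gaussian states remain to be studied.
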